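\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{\vspace{-0.7cm}Highly connected common graphs with large chromatic number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{common} if no 2-edge-colouring of a large complete graph contains asymptotically fewer monochromatic copies of it than a random one. Ko and Lee obtained common graphs of arbitrarily large connectivity and chromatic number from a theorem of Kr\'a\v{l}, Volec, and Wei. We replace their connectivity argument by a single paragraph. We then prove commonality directly, so that the theorem of Kr\'a\v{l}, Volec, and Wei is no longer needed.
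\end{abstract}

\section{Introduction}

The Ramsey multiplicity problem asks how few monochromatic copies of a graph $H$ a 2-edge-colouring of a large complete graph can have. If the uniformly random colouring is asymptotically optimal, then $H$ is called \emph{common}. Goodman~\cite{G59} showed that the triangle has this property. Erd\H{o}s~\cite{E62} expected the same of all cliques, and Burr and Rosta~\cite{BR80} of all graphs, but Thomason~\cite{T89} and Sidorenko~\cite{S89} found counterexamples.

Common graphs of large chromatic number proved hard to find. A 4-chromatic example appeared in~\cite{HHKNR12}, and ten years later Kr\'a\v{l}, Volec, and Wei~\cite[Theorem~1]{KVW} showed, by a long spectral argument, that for every $r$ there is a connected common graph with chromatic number $r$. In answer to a question of theirs, Ko and Lee~\cite{KL} deduced the following strengthening, for which we give a simpler proof.

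\begin{theorem}[Ko and Lee]\label{main}
For all positive integers $k$ and $r$, some common graph is $k$-connected and has chromatic number at least $r$.
\end{theorem}

Ko and Lee glue copies of a connected common graph $H$ into a common graph $H(q)$, its \emph{$q$-bookpile}. Most of their work goes into showing that $H(q)$ is $k$-connected for large $q$. They build disjoint paths in an auxiliary hypergraph by an induction with four cases, using Menger's theorem and the connectivity of Cartesian products. We keep their construction and replace all of this by one walk, which shows that $q=k$ suffices. With the same input from~\cite{KVW}, the whole proof then consists of Lemmas~\ref{connected} and~\ref{monotone}.

The bookpile also makes this input unnecessary. We show that $H(q)$ is common for large $q$ whenever $H$ has no cycle of length three or five, \emph{whether or not $H$ is common}. Beyond basic analysis, the resulting proof of Theorem~\ref{main} uses only Ramsey's theorem, compactness of the space of graphons, and the existence of graphs with large girth and chromatic number.

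Two ideas in this second step come from~\cite{KVW}: nearly random colourings are treated separately from the rest, and a graph with many more edges than vertices can be confined to a small set at little cost. For nearly random colourings we follow the method of Lov\'asz~\cite{L11}; see also Fox and Wei~\cite{FW17}. To our knowledge, the connectivity argument and the use of bookpiles to pass from local to global commonality are new.

\section{Proof of the main theorem}

We use the language of graph limits~\cite{L12}. For a graph $G$ and a bounded symmetric measurable function $W$ on $[0,1]^2$, put
\[
t(G,W):=\mathbb{E}\prod_{uv\in E(G)}W(\xi_u,\xi_v),
\]
where the variables $\xi_v$, $v\in V(G)$, are independent and uniform on $[0,1]$. If $0\leq W\leq 1$, then $W$ is a \emph{graphon}. We say that $G$ is \emph{common at $W$} if $t(G,W)+t(G,1-W)\geq 2^{1-e(G)}$, where $e(G):=|E(G)|$. A graph is common exactly when it is common at every graphon.

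\medskip

Throughout, $H$ is a connected graph on $[n]:=\{1,\dots,n\}$ with $n\geq 2$. For $x\in[q_1]\times\dots\times[q_n]$ and $i\in[n]$, let $x^i$ be the word obtained from $x$ by replacing its $i$-th entry with a blank~$*$. The graph $H(q_1,\dots,q_n)$ has these words as its vertices, and has the edge $x^ix^j$ for every $x$ and every $ij\in E(H)$. Thus, to move to a neighbour, one fills in the blank arbitrarily and erases the entry in a position adjacent to it in~$H$.

The \emph{$q$-bookpile} of~\cite{KL} is $H(q):=H(q,\dots,q)$; the labelling by words is also taken from there. Note that $H(1)\cong H$. The edge $x^ix^j$ determines both $x$ and $ij$, so $e(H(q))=q^ne(H)$. Each $x$ gives a copy of $H$ in $H(q)$, and sending a word to the position of its blank is a homomorphism from $H(q)$ to $H$. Hence $\chi(H(q))=\chi(H)$.

\begin{lemma}\label{connected}
The graph $H(q)$ is $q$-connected.
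\end{lemma}
\begin{proof}
There are $nq^{n-1}>q$ vertices. Let $S$ be a set of fewer than $q$ of them. For each $i\in[n]$, choose $c_i\in[q]$ that is not the $i$-th entry of any word in $S$. Starting from any word outside $S$, move the blank along a walk in $H$ that visits every vertex and ends at~$1$, writing $c_i$ in position $i$ whenever the blank leaves~$i$. After each step the word has some $c_i$ in position $i$, so it is not in $S$. The last word is $(*,c_2,\dots,c_n)$, wherever we started. Hence $H(q)-S$ is connected.
\end{proof}

The blank here moves like the walker in a lamplighter graph. The next lemma is the convexity argument of~\cite{KL}, stated as a monotonicity property of
\[
N_q(W):=t(H(q),W)^{1/q^n}.
\]

\begin{lemma}\label{monotone}
Let $W$ be a graphon and let $p\leq q$. Then $N_p(W)\leq N_q(W)$. Moreover, if $H(p)$ is common at $W$, then so is $H(q)$.
\end{lemma}
\begin{proof}
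Fix $i$ and all $q_j$ with $j\neq i$. The words with blank at $i$ form an independent set $I$. Sorting the other words by their $i$-th entry shows that $H(q_1,\dots,q_n)$ consists of $q_i$ copies of the graph with $q_i=1$, glued along $I$. Integrating out the variables outside $I$ therefore gives $t(H(q_1,\dots,q_n),W)=\mathbb{E}[g^{q_i}]$, where $g\geq0$ is a function of $(\xi_v)_{v\in I}$ that does not depend on $q_i$. By Jensen's inequality, $\mathbb{E}[g^{q_i}]^{1/q_i}$ is non-decreasing in $q_i$. Thus $t(H(q_1,\dots,q_n),W)^{1/(q_1\cdots q_n)}$ is non-decreasing in every $q_i$, which proves the first claim. For the second, put $s:=(q/p)^n\geq1$. By the first claim and convexity,
\[
t(H(q),W)+t(H(q),1-W)\geq t(H(p),W)^s+t(H(p),1-W)^s\geq 2\big(2^{-e(H(p))}\big)^s=2^{1-e(H(q))}.\qedhere
\]
\end{proof}

If one takes from~\cite{KVW} a connected common graph $H$ with $\chi(H)\geq\max\{r,2\}$, as Ko and Lee do, then \emph{the proof of Theorem~\ref{main} is already complete}: the graph $H(k)$ is $k$-connected by Lemma~\ref{connected}, is common by Lemma~\ref{monotone} with $p=1$, and has chromatic number $\chi(H)$.

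\medskip

The rest of this section removes the appeal to~\cite{KVW}. By a theorem of Erd\H{o}s~\cite{E59}, there are connected graphs with girth at least six and arbitrarily large chromatic number. So Theorem~\ref{main} also follows from Lemma~\ref{connected} and the next result, applied to such a graph with a large $q\geq k$.

\begin{theorem}\label{pile}
If $H$ has no cycle of length three or five, then $H(q)$ is common for all sufficiently large~$q$.
\end{theorem}

Graphons close to the constant $1/2$ are covered by the following variant of the local results in~\cite{FW17,L11}, which we prove at the end of the section.

\begin{proposition}\label{local}
Let $G$ be a graph that has a 4-cycle but no cycle of length three or five. Then $G$ is common at every graphon $W$ with $t(C_4,2W-1)\leq 2^{-4e(G)}$.
\end{proposition}

We shall apply this only to $G=H(2)$. Lemma~\ref{monotone} then gives one neighbourhood of $1/2$ that works for all $q\geq2$. Away from $1/2$, a single colour supplies enough copies.

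\begin{lemma}\label{far}
If a graphon $W$ is not almost everywhere equal to $1/2$, then there is $p$ such that $N_p(W)>2^{-e(H)}$ or $N_p(1-W)>2^{-e(H)}$.
\end{lemma}
\begin{proof}
For $y\in[0,1]^n$, let $f_W(y):=\prod_{ij\in E(H)}W(y_i,y_j)$. We claim that $f_W$ or $f_{1-W}$ exceeds $2^{-e(H)}$ on a set of positive measure. By symmetry, suppose that $W>1/2$ on a set of positive measure. Let $m$ be the 2-colour Ramsey number of $K_n$, and sample $z_0,\dots,z_m\in[0,1]$ independently and uniformly. With positive probability, $W(z_0,z_i)>1/2$ for all $i\in[m]$. When this happens, choose $n$ of the points $z_1,\dots,z_m$ so that either $W<1/2$ on all their pairs or $W\geq1/2$ on all their pairs. In the first case, $f_{1-W}>2^{-e(H)}$ at this $n$-tuple. In the second, $f_W>2^{-e(H)}$ once one of the points is replaced by $z_0$. There are finitely many $n$-tuples of distinct indices, and each gives a uniform point of $[0,1]^n$, so the claim follows.

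Exchanging $W$ and $1-W$ if necessary, assume that the claim holds for $f_W$. By the Lebesgue differentiation theorem, there is a box $A_1\times\dots\times A_n\subseteq[0,1]^n$ of volume $\alpha>0$ on which $f_W$ has average $\beta>2^{-e(H)}$. In the expectation defining $t(H(q),W)$, condition on the event that $\xi_v\in A_i$ for every $i$ and every word $v$ with blank at $i$. This event has probability $\alpha^{q^{n-1}}$. The variables remain independent, with distributions that depend only on the position of the blank, and this is all that the proof of monotonicity in Lemma~\ref{monotone} uses. The conditional expectation equals $\beta$ when $q=1$, so in general it is at least $\beta^{q^n}$. Therefore $N_q(W)\geq\alpha^{1/q}\beta$, which exceeds $2^{-e(H)}$ for large~$q$.
\end{proof}

The compactness theorem of Lov\'asz and Szegedy (see~\cite[Theorem~9.23 and Lemma~10.23]{L12}) states that for every sequence of graphons $W_q$ there are a graphon $W$ and a subsequence along which $t(F,W_q)\to t(F,W)$ for every graph $F$.

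\begin{proof}[Proof of Theorem~\ref{pile}]
Suppose that, for infinitely many $q\geq2$, the graph $H(q)$ is not common at some graphon $W_q$. Pass to a subsequence that converges to a graphon $W$ as above.

The graph $H(2)$ has a homomorphism to $H$, so it has no cycle of length three or five. It has a 4-cycle, formed by the edges $x^ix^j$ where $ij\in E(H)$ is fixed and only the entries $x_i$ and $x_j$ vary. By Lemma~\ref{monotone}, $H(2)$ is not common at $W_q$, so Proposition~\ref{local} gives $t(C_4,2W_q-1)>2^{-4e(H(2))}$. The left-hand side is a fixed linear combination of densities $t(F,W_q)$, and hence $t(C_4,2W-1)>0$.

Lemma~\ref{far} thus applies to $W$. Exchanging the colours if necessary, we obtain $p$ and $c>1$ with $N_p(W)>c\,2^{-e(H)}$. For all large $q$ in the subsequence, $N_q(W_q)\geq N_p(W_q)>c\,2^{-e(H)}$, and so
\[
t(H(q),W_q)>c^{q^n}2^{-e(H(q))}\geq 2^{1-e(H(q))}.
\]
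This contradicts the choice of $W_q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $U:=2W-1$, so that $|U|\leq1$. Expanding the products gives
\[
2^{e(G)-1}\big(t(G,W)+t(G,1-W)\big)=1+\sum_F t(F,U),
\]
where $F$ ranges over the subgraphs of $G$ with no isolated vertices and a positive even number of edges. If $F$ is two disjoint edges, then $t(F,U)$ is a square. If $F$ is complete bipartite, then one of its sides has even size, and integrating out that side gives an even power. All these terms are therefore non-negative, and their sum is at least $\sigma:=t(K_{2,1},U)+t(C_4,U)$. Put $\lambda:=t(C_4,U)^{1/4}\leq2^{-e(G)}$. As there are at most $2^{e(G)}$ terms, it suffices to show that $|t(F,U)|\leq\lambda\sigma$ for every other $F$.

Every such $F$ has two vertices $u,v$ at distance at least three, possibly infinite, and an edge $yz$ that avoids both. Indeed, in a graph of diameter at most two, a shortest odd cycle has length at most five. So if $F$ had diameter at most two, it would be bipartite, and hence complete bipartite. Thus, if $F$ is connected, we may take a shortest path $uyzv$ between vertices at distance three. If $F$ is a matching, take $u$, $v$ and $yz$ from three different edges. Otherwise, take a path $uyz$ and a vertex $v$ in another component.

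We need two standard estimates. Let $D(x,x'):=\int U(x,s)U(x',s)\,ds$, so that $t(K_{2,d},U)=\iint D^d$ and $\|D\|_2=\lambda^2$. First, $|D|\leq1$ gives $t(K_{2,d},U)\leq\sigma$ for every $d\geq1$. Second, for bounded measurable functions $a$ and $b$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\Big|\iint a(s)U(s,x)b(x)\,ds\,dx\Big|\leq\|a\|_2\Big(\iint b(x)D(x,x')b(x')\,dx\,dx'\Big)^{1/2}\leq\lambda\|a\|_2\|b\|_2.
\end{equation}

Now let $g_u:=\int\prod_{w:\,uw\in E(F)}U(s,\xi_w)\,ds$, and define $g_v$ likewise. Integrating out $\xi_u$ and $\xi_v$, we get $t(F,U)=\mathbb{E}[U(\xi_y,\xi_z)R]$, where
\[
R:=g_ug_v\prod_{ww'\in E(F-u-v)\setminus\{yz\}}U(\xi_w,\xi_{w'}).
\]
We have $\mathbb{E}[g_u^2]=t(K_{2,\deg_F(u)},U)\leq\sigma$, and similarly $\mathbb{E}[g_v^2]\leq\sigma$. As $u$ and $v$ have no common neighbour, $g_u$ and $g_v$ are independent, so $\mathbb{E}[R^2]\leq\sigma^2$. As $F$ is triangle-free, no factor of $R$ involves both $\xi_y$ and $\xi_z$. Hence $R$ has the form $a(\xi_y)b(\xi_z)$ once the tuple $\xi'$ of all its other variables is fixed. By~\eqref{CS} and Jensen's inequality,
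\[
|t(F,U)|\leq\lambda\,\mathbb{E}\Big[\mathbb{E}[R^2\mid\xi']^{1/2}\Big]\leq\lambda\,\mathbb{E}[R^2]^{1/2}\leq\lambda\sigma.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Lemma~\ref{connected} cannot be improved in general, since $H=K_2$ gives $H(q)=K_{q,q}$. Our proof of Theorem~\ref{pile}, on the other hand, uses compactness and gives no explicit bound on $q$. Some hypothesis on $H$ is needed there, as no graph containing $K_4$ is common~\cite{JST96}.

\begin{question}
For which connected graphs $H$ is $H(q)$ common for all large $q$?
\end{question}

Ko and Lee~\cite{KL} also ask whether the graphs in Theorem~\ref{main} can have arbitrarily large girth. Our argument does not address this, because it relies on the 4-cycles in the bookpile.

\end{document}
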